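\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\text{tr}}
\newcommand{\Nc}{N_{\text{c}}}
\newcommand{\im}{\text{Im}\,}
\newcommand{\re}{\text{Re}\,}
\newcommand{\sech}{\text{sech}}
\newcommand{\Ai}{\text{Ai}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Anomaly sum rules and photons from the Chiral Magnetic Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We derive sum rules that connect the Chiral Magnetic Effect (CME)
 with electromagnetic radiation to all orders in the strong coupling.
 In chirally imbalanced matter, one energy moment of the circular
 polarization of emitted virtual photons equals the CME coefficient,
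 and another is fixed by the axial charge density.  The first relation
 extends to real photons under a high-energy growth condition, and we
 prove it without that condition for a holographic plasma.  The yield
 of the reverse Chiral Magnetic Primakoff Effect, previously obtained
 from a contact vertex, then follows from the thermal photon rates.
 The on-shell vertex is constant in the cold hadronic phase, vanishes
 for free quarks, and falls with the photon energy as $\omega^{-2/3}$
 at strong coupling.  In a uniform magnetic field the anomaly fixes the
 strength of the radiation from axial charge fluctuations, together
 with an equal deficit in the rest of the virtual-photon spectrum.
\end{abstract}
\maketitle


The axial anomaly is one of the few properties of Quantum
Chromodynamics (QCD) that can be followed exactly from short to long
distances.  In the vacuum it fixes the decay $\pi^0\to\gamma\gamma$
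through the Wess-Zumino-Witten (WZW) action~\cite{WZW}.  In matter with
a chiral chemical potential $\mu_5$ it fixes the electric current
$\bj=\sigma_0\bB$ along a magnetic field, which is the Chiral Magnetic
Effect (CME)~\cite{CME}.

Photons are an attractive probe of the CME because they leave a
heavy-ion collision without rescattering.  Fukushima and
Mameda~\cite{FM} obtained the CME from the contact part of the WZW
action and showed that the same vertex emits real photons when $\bB$ or
$\mu_5$ varies in space-time.  For this reverse Chiral Magnetic
Primakoff Effect they found the yield
\begin{equation}
 \omega\frac{dN}{d^3q} = \frac{\sin^2\vartheta}{2(2\pi)^3}
  \biggl|\frac{\Nc e^2\tr(Q^2)}{2\pi^2}\!\int\! d^4x\,e^{iq\cdot x}
  B\mu_5\biggr|^2 ,
\label{eq:FM}
\end{equation}
where $Q$ is the quark charge matrix and $\vartheta$ is the angle
between $\bq$ and $\bB$.  (See Ref.~\cite{BKS} for a related mechanism
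based on the conformal anomaly.)  Equation~\eqref{eq:FM} uses the
low-energy vertex at all photon energies, and it leaves $\mu_5(x)$
undetermined.

Later works have treated the medium at weak coupling or in models.
Mamo and Yee~\cite{MY1,MY2} related the circular polarization of
thermal photons to the imaginary part of the chiral magnetic
conductivity, and computed it in the Sakai-Sugimoto model and at
leading order in $\alpha_s$.  They regarded it as a dynamical quantity,
insensitive to the topological value $\sigma_0$.  Emission in a
magnetic field has been studied in holography~\cite{Yee13}, in
hydrodynamics~\cite{Yin} and with Landau levels~\cite{WS,KT}, and the
unpolarized rate at finite $\mu_5$ has been computed
perturbatively~\cite{Duari}.

Our purpose is to find what the anomaly implies for this radiation at
arbitrary coupling.  In the first half we take uniform $\mu_5$ and
arbitrary $\bB(x)$.  We show that an integral of the polarized emission
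rate equals $\sigma_0$, and we obtain the in-medium counterpart of
Eq.~\eqref{eq:FM}.  In the second half we take uniform $\bB$ and let
$\mu_5(x)$ fluctuate thermally, so that it drops out of the result.

Our tool is the dispersion relation along a ray $\bq=\omega\bv$, which
is due to Leontovich~\cite{Leontovich} and was applied to unpolarized
thermal photons by Meyer~\cite{Meyer}.  The reasoning parallels that of
the Gerasimov-Drell-Hearn and Bjorken sum rules~\cite{GDH}.  For the
CME, dispersion relations and one-loop sum rules have been written at
fixed $\bq$~\cite{KW,JY}.  They involve space-like momenta when
$\bq\neq0$, whereas a ray with $|\bv|\le1$ contains only momenta that
can be radiated.


Let us consider massless quarks at temperature $T$, with zero vector
chemical potentials and a flavor-diagonal matrix $\mu_5$.  The chemical
potential specifies the state and is not a term in the Hamiltonian.
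The CME coefficient is
\begin{equation}
 \sigma_0 = \frac{\Nc e^2}{2\pi^2}\,\tr(Q^2\mu_5)\;.
\end{equation}
For traceless $\mu_5$, such as $\mu_{5u}=-\mu_{5d}$, the axial charge
is exactly conserved in QCD.  A singlet $\mu_5$ presupposes, as usual,
that sphaleron relaxation is negligible.  We work to lowest order in
$e$.  The response $j^i=G^{ij}A^j$ is given by
\begin{equation}
 G^{ij}(\omega,\bq) = i\int_{t>0}\! d^4x\,e^{iq\cdot x}
  \langle[j^i(x),j^j(0)]\rangle\;.
\label{eq:G}
\end{equation}
For $\bq=k\hat{z}$ the transverse part is diagonal in the basis
$\be_h=(\hat{x}+ih\hat{y})/\sqrt{2}$ with helicity $h=\pm1$.  Since
$i\bq\times\be_h=hk\be_h$, its eigenvalues are
\begin{equation}
 G_h(\omega,k) = G_T(\omega,k) + hk\,\sigma_\chi(\omega,k)\;,
\end{equation}
where $\sigma_\chi$ is the full CME vertex.  We write
$\rho_h=\im G_h$ and
$\Delta\rho=\rho_+-\rho_-=2k\,\im\sigma_\chi$.  The thermal photon rate
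per unit four-volume is~\cite{MY1}
\begin{equation}
 \omega\frac{dR_h}{d^3q} = \frac{1}{(2\pi)^3}\,
  \frac{\rho_h(\omega,\omega)}{e^{\omega/T}-1}\;,
\label{eq:rate}
\end{equation}
and $\rho_h$ at $\omega>k$ similarly gives the emission of virtual
photons.

Now we apply a field that is localized in space-time, with
$B_h(q)=\be_h^*\cdot\int d^4x\,e^{iq\cdot x}\bB(x)=hkA_h(q)$.  The
induced current $G_hA_h$ radiates coherently, with the yield
$|G_hA_h|^2/[2(2\pi)^3]$, that is,
\begin{equation}
 \omega\frac{dN_h}{d^3q} = \frac{|B_h(q)|^2}{2(2\pi)^3}\,
  \Bigl|\sigma_\chi+h\frac{G_T}{\omega}\Bigr|^2_{k=\omega}\;.
\label{eq:yield}
\end{equation}
Setting $\sigma_\chi=\sigma_0$ and $G_T=0$ and summing over $h$, we
recover Eq.~\eqref{eq:FM} for uniform $\mu_5$.  The term $G_T$ is the
Ohmic response to the electric field that accompanies a time-dependent
$\bB$.  The problem is thus to determine the vertex on the light cone.

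We use three properties of $\sigma_\chi(\omega,v\omega)$ at fixed
velocity $v$.

(i) The commutator in Eq.~\eqref{eq:G} vanishes outside the light cone.
On the ray the phase is $\omega(t-vz)$, and $t-vz\ge0$ on the support
for $0<v\le1$.  Hence $\sigma_\chi$ is analytic for $\im\omega>0$.  The
response is real in coordinate space, so that
$\sigma_\chi(-\omega^*)=\sigma_\chi(\omega)^*$.

(ii) At low frequency an interacting medium obeys
$\bj_T=\sigma\boldsymbol{E}_T+\sigma_0\bB$, with $\sigma_0$ fixed by
the anomaly~\cite{SS}.  Our state is invariant under charge
conjugation, so $\bj_T$ does not mix with the momentum density and has
no hydrodynamic pole.  The limit is then independent of $v$ (see also
Ref.~\cite{SY}), and $\sigma_\chi=\sigma_0+O(|\omega|^\eta)$.  Any
$\eta>0$ will suffice, which allows for long-time tails.

(iii) For $v<1$, large $|\omega|$ means large
$q^2=(1-v^2)\omega^2$, and the operator product expansion (OPE)
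applies.  As in other QCD sum rules, we take it to control the large
semicircle in the $\omega$ plane.  A constant term in $\sigma_\chi$
would require a gauge-invariant axial operator of dimension one, and
none exists.  The leading operator has dimension three and comes from
the two Compton diagrams,
\begin{equation}
 G_h \supset -\frac{e^2}{q^2}\bigl\langle\bar{\psi}Q^2\bigl(
  \sla{\varepsilon}_h^*\sla{q}\sla{\varepsilon}_h
  -\sla{\varepsilon}_h\sla{q}\sla{\varepsilon}_h^*\bigr)\psi
  \bigr\rangle\;.
\end{equation}
For a right-handed field and $h=+$ the bilinear reduces to
$\psi_R^\dagger Q^2[2(\omega+k)P_\downarrow-2(\omega-k)P_\uparrow]
\psi_R$, where $P_{\uparrow,\downarrow}$ project the spin on $\hat{z}$.
Isotropy replaces each projector by $1/2$, and left-handed fields
contribute with the opposite sign.  Therefore
\begin{equation}
 \sigma_\chi = -\frac{2e^2\tr(Q^2n_5)}{q^2}
  \bigl[1+O(\alpha_s(q^2))\bigr]+\cdots\;,
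\label{eq:OPE}
\end{equation}
where $n_5$ is the matrix of axial densities, with the singlet part
normalized at infinite scale.  The discontinuity of
Eq.~\eqref{eq:OPE} arises from the running of
$\alpha_s$~\cite{CaronHuot}, and gives the integrable tail
$\Delta\rho=O(1/(\omega\ln^2\omega))$.

By (i) and (iii), Cauchy's formula holds without subtraction.  Since
$\im\sigma_\chi$ is odd in $\omega$, it reads
\begin{equation}
 \sigma_\chi(\omega,v\omega) = \frac{1}{\pi v}\int_0^\infty\!d\omega'\,
  \frac{\Delta\rho(\omega',v\omega')}{\omega'^2-(\omega+i0)^2}\;.
\label{eq:disp}
\end{equation}
We put $\omega=i\kappa$, and take $\kappa\to0$ using (ii) and
$\kappa\to\infty$ using Eq.~\eqref{eq:OPE}.  For every $0<v<1$ we
arrive at
\begin{align}
 \int_0^\infty\frac{d\omega}{\omega^2}\,\Delta\rho(\omega,v\omega)
  &= \pi v\,\sigma_0\;,
\label{eq:SR1}\\
 \int_0^\infty d\omega\,\Delta\rho(\omega,v\omega)
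  &= \frac{2\pi v}{1-v^2}\,e^2\tr(Q^2n_5)\;.
\label{eq:SR2}
\end{align}
These sum rules hold to all orders in $\alpha_s$ and $\mu_5$, whether
or not quarks are confined.

Real photons need more care, because the OPE does not apply at $v=1$
and spectral weight could escape to infinite energy as $v\to1$.  Suppose
that the correlator is continuous up to the light cone and that
\begin{equation}
 |\Delta\rho(\omega,v\omega)|\le K(\omega+T)^{1-\epsilon}\;,\qquad
 \tfrac{1}{2}\le v\le1\;,
\label{eq:H}
\end{equation}
for some constants $K$ and $\epsilon>0$.  Dominated convergence then
extends Eq.~\eqref{eq:disp}, for $\im\omega>0$, to $v=1$.  Taking
$\omega\to0$ and using Eq.~\eqref{eq:rate}, we obtain
\begin{equation}
 \int_0^\infty\!\frac{d\omega}{\omega}\bigl(e^{\omega/T}\!-\!1\bigr)
  \frac{d(R_+\!-\!R_-)}{d^3q}
  = \frac{\alpha_e\Nc}{4\pi^3}\,\tr(Q^2\mu_5)\;,
\label{eq:SRgamma}
\end{equation}
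with $\alpha_e=e^2/(4\pi)$.  The shape of the polarized spectrum
depends on the dynamics, but this moment is topological.

At $v=1$ the bound \eqref{eq:H} follows from
$|\Delta\rho|\le\rho_++\rho_-$ whenever the unpolarized spectral
function grows more slowly than linearly by a power.  It grows as
$\omega^{1/2}$ at weak coupling~\cite{AMY} and as $\omega^{2/3}$ at
strong coupling~\cite{CKMSY}.  We have not proved the uniformity in $v$
for QCD, where it remains an assumption.

The parity-even part satisfies the relation of Ref.~\cite{Meyer},
\begin{equation}
 G_T(\omega,\omega) = \frac{\omega^2}{\pi}\int_0^\infty
  \frac{d\omega'}{\omega'}\,
  \frac{\rho_++\rho_-}{\omega'^2-(\omega+i0)^2}\;,
\end{equation}
provided that $G_T/\omega^2\to0$ at large $|\omega|$.  Inserting it and
Eq.~\eqref{eq:disp} in Eq.~\eqref{eq:yield}, we find
\begin{equation}
 \begin{split}
 \omega\frac{dN_h}{d^3q} &= \frac{|B_h(q)|^2}{2(2\pi)^3}\,
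  \biggl|\int_0^\infty\!\frac{d\omega'}{\pi\omega'}
  \Bigl[\frac{\rho_h(\omega',\omega')}{\omega'-\omega-i0}\\
 &\qquad\qquad\qquad\quad
  -\frac{\rho_{-h}(\omega',\omega')}{\omega'+\omega}\Bigr]\biggr|^2 .
 \end{split}
\label{eq:final}
\end{equation}
This is the in-medium counterpart of Eq.~\eqref{eq:FM}.  The coherent
yield is completely determined by the field profile and the two thermal
spectra \eqref{eq:rate}, and no contact term remains.


Three examples show how differently the sum rules can be realized.

First, consider the hadronic phase at $T=0$, where $\mu_5$ is the rate
of rotation of the chiral condensate.  To first order in $\mu_5$,
Lorentz invariance requires $\sigma_\chi=\sigma_0F(q^2)$, and the WZW
action gives $F(0)=1$.  The on-shell vertex is then $\sigma_0$ at all
energies, while $G_T=0$ on the light cone.  Here Eq.~\eqref{eq:FM} is
correct as it stands.  The difference
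$\Delta\rho=2k\sigma_0\im F(q^2)$ grows linearly at fixed $q^2$ and so
violates the bound \eqref{eq:H}.  A state of mass $M$ contributes to
Eq.~\eqref{eq:SR1} at $\omega=M/\sqrt{1-v^2}$.  The contact term of
Ref.~\cite{FM} is precisely the weight that escapes to infinite energy
as $v\to1$.

Second, take a free Dirac fermion of charge $e$.  A virtual photon
creates a pair of right-handed chirality with the weight
$(e^2q^2/24\pi)\tfrac{3}{8}(1+hc)^2$, where $c$ is the cosine of the
fermion angle in the pair rest frame.  The two energies are
$(\omega\pm kc)/2$.  Including Pauli blocking and the other chirality,
we have
\begin{equation}
 \Delta\rho = -\frac{e^2q^2}{8\pi}\int_{-1}^1\!dc\;c\;
  \delta n\Bigl(\frac{\omega+kc}{2}\Bigr)\;,
\label{eq:free}
\end{equation}
with $\delta n(E)=n_F(E-\mu_5)-n_F(E+\mu_5)$.  The identities
$\int_0^\infty E^2\delta n\,dE=\pi^2n_5$ and
$\int_{-1}^1c\,(1+vc)^{-3}dc=-2v/(1-v^2)^2$ reproduce
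Eq.~\eqref{eq:SR2} exactly.  With $\int_0^\infty\delta n\,dE=\mu_5$,
the pairs supply the fraction
\begin{equation}
 \frac{1-v^2}{v^2}\Bigl(\frac{1}{2v}\ln\frac{1+v}{1-v}-1\Bigr)
\end{equation}
of Eq.~\eqref{eq:SR1}, which is the known value $1/3$ at
$v=0$~\cite{KW}.  A free gas lacks property (ii), and the remainder
must be supplied by the transport peak that collisions produce near
$\omega=0$.  Equations~\eqref{eq:disp} and \eqref{eq:free} also give
$\sigma_\chi(i\kappa,iv\kappa)=O((1-v)\ln(1-v))$.  The on-shell vertex
therefore vanishes for $\omega\neq0$, as one can also see from the
one-loop expression of Ref.~\cite{KW}.  For photons with $\omega\sim T$
in a quark-gluon plasma, the amplitude in Eq.~\eqref{eq:FM} is absent
at order $\alpha_s^0$.

Third, at strong coupling we can prove Eq.~\eqref{eq:SRgamma} without
assuming the bound \eqref{eq:H}.  We use the standard model of probe
vector and axial gauge fields with a Chern-Simons term on the AdS$_5$
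black brane~\cite{Yee09}.  The boundary is at $u=0$, the horizon is at
$u=1$, and the axial background is $A^5_t=-\mu_5u$.  With
$w=\omega/(2\pi T)$ and $u=\tanh x$, a light-like vector mode obeys
\begin{equation}
 a''+\bigl(w^2\tanh x+h\lambda w\,\sech^2x\bigr)a=0\;.
\label{eq:ode}
\end{equation}
Here $a\propto e^{iwx}$ at $x\to\infty$, the constant $\lambda$ is
proportional to $\mu_5$, and $G_h=2\pi T\sigma\,a'(0)/a(0)$.
Integrating Eq.~\eqref{eq:ode} to first order in $w$ gives
$G_h=\sigma\omega(i+h\lambda)$, so that $\sigma$ is the electric
conductivity and $\lambda=\sigma_0/\sigma$.

In the variable $u$, Eq.~\eqref{eq:ode} has three regular singular
points.  The exponents are $\pm iw/2$ at $u=1$, $\pm w/2$ at $u=-1$,
and $-\nu$, $\nu+1$ at infinity, where $\nu(\nu+1)=h\lambda w$.  Hence
\begin{align}
 a &= (1-u)^{-iw/2}(1+u)^{-w/2}\,\Phi_h\bigl(\tfrac{1-u}{2}\bigr)\;,
  \notag\\
 \Phi_h(z) &= {}_2F_1\bigl(-\nu-b,\,\nu+1-b;\,1-iw;\,z\bigr)\;,
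\end{align}
with $b=(1+i)w/2$.  For real $w$ the flux $\im(a^*a')$ is constant, and
it equals $w2^{-w}$ at the horizon.  The polarized spectrum is thus
\begin{equation}
 \rho_h(\omega,\omega) = \frac{\sigma\omega\,2^{-w}}{|\Phi_h(1/2)|^2}
\label{eq:hyper}
\end{equation}
to all orders in $\mu_5$.  At $\mu_5=0$ it reduces to the result of
Ref.~\cite{CKMSY}.

For large $w$ only $x\sim w^{-2/3}$ matters, and the solution becomes
$\Ai(sx-h\lambda w/s^2)$ with $s=(-iw)^{2/3}$.  Its logarithmic
derivative at $x=0$ is $sL+h\lambda wL^2/s+\cdots$, where
$L=\Ai'(0)/\Ai(0)$.  We read off
\begin{equation}
 \frac{\sigma_\chi(\omega,\omega)}{\sigma_0}\simeq
  3^{2/3}\,\frac{\Gamma(2/3)^2}{\Gamma(1/3)^2}\;
  e^{i\pi/3}\Bigl(\frac{2\pi T}{\omega}\Bigr)^{2/3} .
\label{eq:airy}
\end{equation}
The squared CME vertex of Eq.~\eqref{eq:FM} is therefore multiplied by
$0.28\,(2\pi T/\omega)^{4/3}$ for hard photons.  Also
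$\Delta\rho\propto\omega^{1/3}$, so the integral in
Eq.~\eqref{eq:SRgamma} converges absolutely.

To evaluate it, let $\im w>0$, multiply Eq.~\eqref{eq:ode} by $a^*/w$
and integrate:
\begin{equation}
 \begin{split}
 \frac{a^*a'}{w}\Big|_{x=0} = \int_0^\infty\!dx\Bigl[
  &-\frac{|a'|^2}{w}+w|a|^2\tanh x\\
  &+h\lambda|a|^2\sech^2x\Bigr]\;.
 \end{split}
\label{eq:energy}
\end{equation}
The imaginary part is positive.  So $a(0)\neq0$, and $G_h/\omega$ maps
the upper half plane into itself for every real $\lambda$.  The boundary
value of $\im(G_+/\omega)$ is $\rho_+/|\omega|$ for $\omega>0$ and
$\rho_-/|\omega|$ for $\omega<0$, and on the imaginary axis
$\re(G_+/\omega)=\sigma_\chi$.  The Nevanlinna representation of such a
function gives
\begin{equation}
 \sigma_0-\sigma_\chi(i\kappa,i\kappa) = \frac{1}{\pi}\int_0^\infty
  \frac{d\omega}{\omega^2}\,
  \frac{\kappa^2\,\Delta\rho(\omega,\omega)}{\omega^2+\kappa^2}\;.
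\label{eq:sub}
\end{equation}
It remains to show that $\sigma_\chi(i\kappa,i\kappa)\to0$.  Put
$w=ir$ and $y=|a/a(0)|^2$.  The real part of Eq.~\eqref{eq:energy}
gives $\sigma_\chi=\sigma_0\int_0^\infty y\,\sech^2x\,dx$, and
Eq.~\eqref{eq:ode} gives $y''\ge2r^2y\tanh x$.  Being convex and
decaying at infinity, $y$ is at most one.  For $x\ge\delta$ the maximum
principle gives $y\le e^{-m(x-\delta)}$ with
$m=r\sqrt{2\tanh\delta}$.  Choosing $\delta=r^{-2/3}$, we have
\begin{equation}
 0<\sigma_\chi(i\kappa,i\kappa)/\sigma_0\le\delta+1/m=O(r^{-2/3})\;.
\end{equation}
The limit $\kappa\to\infty$ of Eq.~\eqref{eq:sub} is then
Eq.~\eqref{eq:SRgamma}, for every $\mu_5$.


Let us now turn to the complementary situation, in which $\bB=B\hat{y}$
is uniform and the photon energy comes from $\mu_5(x)$.  We take a
chirally restored plasma with vanishing mean chemical potentials, and
keep $eB$ arbitrary.  Let $G_\parallel$ and $G_\perp$ be the responses
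for linear polarization in, and normal to, the plane of $\bq$ and
$\bB$.  Their imaginary parts $\rho_\parallel$ and $\rho_\perp$ give the
rates as in Eq.~\eqref{eq:rate}.

The slow variables are the flavor charges and those axial charges that
are exactly or nearly conserved.  We denote the diagonal generators of
the latter by $t_a$, and the susceptibility matrices by $\chi$ and
$\chi_5$.  At zeroth order in derivatives the anomaly fixes the vector
and axial currents along $\bB$ to be $C^T\mu_5$ and
$C\mu$~\cite{SS,CMW}, where
\begin{equation}
 C_{af} = \frac{\Nc eB}{2\pi^2}(t_aQ)_{ff}\;,\quad
 g_a = \frac{\Nc e^2B}{2\pi^2}\tr(t_aQ^2)\;.
\end{equation}
The electric current is $g^T\mu_5$.  Charge conjugation forbids mixing
with energy and momentum at this order, and all other currents are
$O(\omega A)$.  The charges evolve as
\begin{equation}
 \begin{split}
 \chi\,\partial_t\mu+C^T\partial_y\mu_5 &= 0\;,\\
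 \chi_5\,\partial_t\mu_5+C\,\partial_y\mu &= gE_y-\Gamma\mu_5\;,
 \end{split}
\end{equation}
where $\Gamma$ describes weak axial relaxation.  On the ray
$q_y=v\omega\cos\vartheta$, and $E_y=i\omega A_\parallel\sin\vartheta$.
Eliminating $\mu$, we get
\begin{align}
 G_\parallel-G_\perp &= i\omega\sin^2\!\vartheta\;
  g^T(\Gamma-i\omega X)^{-1}g+O(\omega)\;,
\label{eq:line}\\
 X &= \chi_5-v^2\cos^2\!\vartheta\;C\chi^{-1}C^T\;.\notag
\end{align}
The matrix $X$ is positive for $v|\cos\vartheta|<1$, because the Chiral
Magnetic Wave~\cite{CMW} cannot be faster than light.  For one flavor
and $\Gamma=0$ this pole is contained in the correlator of
Ref.~\cite{Yin}.

For positive $\Gamma$, we diagonalize $\Gamma$ and $X$ simultaneously.
The first term of Eq.~\eqref{eq:line} then gives a sum of Lorentzian
lines in $\rho_\parallel/\omega$.  Their total weight
$(2/\pi)\int d\omega\,\rho_\parallel/\omega$ is independent of $\Gamma$
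and equals
\begin{equation}
 D(\bv) = \sin^2\!\vartheta\;g^TX^{-1}g\;.
\end{equation}
When the widths are small compared with $T$ and the microscopic rates,
the real-photon emission in these lines is therefore
\begin{equation}
 \int_0^\infty d\omega\;\omega\frac{dR_{\text{line}}}{d^3q}
  = \frac{T}{16\pi^2}\,D\big|_{v=1}\;.
\label{eq:area}
\end{equation}
For one charge and weak $B$, this is what Eq.~\eqref{eq:FM} gives when
$\mu_5$ has the thermal spectrum
$2T\gamma/[\chi_5(\omega^2+\gamma^2)]$ with $\gamma=\Gamma/\chi_5$.
Equation~\eqref{eq:area} holds at any $B$, and its only inputs are
static susceptibilities.

One might expect these lines simply to add to the ordinary thermal
emission.  For $v<1$ causality forbids this.  In the OPE of
$G_\parallel-G_\perp$ the unit operator cancels, and the dimension-two
operator $F_{\mu\nu}$ is excluded by charge conjugation.  The
difference thus vanishes at large $|\omega|$, and
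\begin{equation}
 G_\parallel-G_\perp = \frac{2}{\pi}\int_0^\infty\!d\omega'\,
  \frac{\omega'(\rho_\parallel-\rho_\perp)}{\omega'^2-(\omega+i0)^2}\;.
\end{equation}
For exactly conserved axial charges, Eq.~\eqref{eq:line} tends to $-D$
as $\omega\to0$.  We finally obtain
\begin{equation}
 \frac{2}{\pi}\int_{0^+}^\infty\frac{d\omega}{\omega}\,
  (\rho_\perp-\rho_\parallel)(\omega,\omega\bv) = D(\bv)\;,
  \quad |\bv|<1\;.
\label{eq:SR3}
\end{equation}
In massless two-flavor QCD only $t=\tau_3$ is conserved, and
$D=e^4B^2/(4\pi^4\chi_5)$ for emission perpendicular to $\bB$.

The sign is the notable feature.  With the weight $1/\omega$, the
spectrum at nonzero frequency has a \textit{deficit} of the very
polarization that the CME current radiates.  If all axial charges relax
slowly, the right-hand side of Eq.~\eqref{eq:SR3} is zero, and the soft
lines are exactly compensated by the rest of the spectrum.  A transfer
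of this kind was seen numerically at $\bq=0$ in a holographic
model~\cite{JLLS}.  Equation~\eqref{eq:SR3} establishes it in QCD for
every direction and every $|\bv|<1$.  We do not claim it at $v=1$, where
magnetic pair creation grows with energy.

In summary, we have replaced the contact vertex of the reverse Chiral
Magnetic Primakoff Effect by a spectral representation valid at any
coupling.  The sum rules \eqref{eq:SR1}, \eqref{eq:SR2} and
\eqref{eq:SR3} rest only on causality, the low-energy CME and the OPE.
The real-photon sum rule \eqref{eq:SRgamma} and the yield
\eqref{eq:final} need the stated high-energy conditions in QCD, and we
proved the former directly at strong coupling.  The static CME is the
same for hadrons and quarks, but the vertex for real photons
distinguishes them, so a yield estimated with the constant vertex
cannot be carried over to a plasma.  We have assumed equilibrium and
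taken either $\mu_5$ or $\bB$ to be uniform.  Relaxing these
assumptions is the next step toward a prediction for heavy-ion
collisions.

\end{document}
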